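\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NC}{\textsc{NC}}
\newcommand{\conv}{\textsc{Conv}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\win}{\operatorname{win}}

\begin{document}

\title{Noncrossing Partition Lattices Seen from a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Dougherty, Harsh and Martin showed that the noncrossing partitions
of a planar point set are enumerated by the Narayana numbers when no
triangle encloses two of the points, and that they form a rank-symmetric
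lattice under a weaker condition. We derive both theorems from one
recurrence, found by deleting a vertex of the convex hull and counting the
blocks it can see. The recurrence also shows that convex position minimizes
the number of noncrossing partitions with any given number of blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line. A
partition of $P$ is \emph{noncrossing} when its blocks have disjoint convex
hulls, and these partitions, ordered by refinement, form a poset $\NC(P)$.
For the vertices of a convex polygon, Kreweras \cite{kreweras} found that
the number with $k$ blocks is the Narayana number
$N_{n,k}=\frac1n\binom nk\binom n{k-1}$, so that the total is the Catalan
number $C_n$. Pilz, Welzl and Wettstein \cite[Appendix~A]{pww} showed that
the total is still $C_n$ when one point lies inside the polygon.

Cohen, Dougherty, Harsh and Martin \cite{cdhm} went much further. In their
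terminology, $P$ has \emph{Property~$\Delta_k$} if no convex $m$-gon with
vertices in $P$ has more than $m-3+k$ points of $P$ in its interior. By
triangulating, one sees that Property~$\Delta_1$ just forbids a triangle
with two points inside; such sets are also called almost convex \cite{vlk}.
Our purpose is to give simpler proofs of their main theorem and its
companion.

\begin{mainthm}[Theorem~\ref{thm:narayana}]\label{main:narayana}
If $P$ has Property~$\Delta_1$, then $\NC(P)$ is a graded, rank-symmetric
lattice in which exactly $N_{n,k}$ elements have $k$ blocks. Hence
$|\NC(P)|=C_n$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:symmetry}]\label{main:symmetry}
If $P$ has Property~$\Delta_2$, then $\NC(P)$ is a graded, rank-symmetric
lattice.
\end{mainthm}

The proofs in \cite{cdhm} deform $P$ into convex position while preserving
Property~$\Delta_k$, and follow $\NC(P)$ through the deformation using a
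block-switching map and a theory of skewering trees, their cells and their
intervals. We induct on $n$ instead. Delete a vertex $v$ of the convex hull
and ask which blocks of a partition of $P-\{v\}$ it could join. A sweep
around $v$ shows that their number is one, plus the number of gaps through
which $v$ sees past all the blocks, plus an error term which requires a
triangle with two points inside. Under Property~$\Delta_1$ there is no
error, and summing over all partitions gives the Narayana recurrence. Under
Property~$\Delta_2$ the total error is itself symmetric.

The deformation is therefore no longer needed. Since its existence is the
third theorem of \cite{cdhm}, we give a short proof of that too. The
\emph{weak Property~$\Delta_k$} imposes the same bound on polygons but
permits one collinear triple.

\begin{mainthm}[Theorem~\ref{thm:connected}]\label{main:connected}
For $k=1$ and $k=2$, the space of unordered $n$-point sets with the weak
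Property~$\Delta_k$ is connected.
\end{mainthm}

The error term is never negative. This gives a lower bound for all point
sets, along with a converse to Theorem~\ref{main:narayana}, whose validity
was left as a question in \cite{cdhm}.

\begin{mainthm}[Corollary~\ref{cor:minimum}]\label{main:minimum}
Any $n$ points in general position have at least $N_{n,k}$ noncrossing
partitions with $k$ blocks. The total is $C_n$ if and only if the points
have Property~$\Delta_1$.
\end{mainthm}

Razen and Welzl \cite{rw} proved this inequality for $k\le3$ and $k\ge n-3$;
we have not found the general case in the literature.

Several of our ideas have earlier sources. Garc\'ia, Noy and Tejel
\cite{gnt} sorted points around a hull vertex to obtain a Catalan lower
bound for noncrossing matchings, and Asinowski \cite{asinowski} found the
cases of equality. Lemma~\ref{lem:sweep} is a counting version of the fact,
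going back to Guibas and Yao \cite{gy}, that among disjoint convex sets in
the plane one is completely visible from a given direction. Dougherty and
Root \cite{dr} delete a vertex to study sets with no interior points. From
\cite{cdhm} we keep the use of a splitting line to prove gradedness, the
idea of extending a segment until it hits a block, one move of a point
across a segment (Lemma~\ref{lem:anchors}), and the counting idea behind
Lemma~\ref{lem:exit}. Apart from elementary convexity, the only result we
quote is the count of Kreweras.

Section~\ref{sec:nc} fixes notation and Section~\ref{sec:visibility}
derives the recurrence. Theorems~\ref{main:narayana} and~\ref{main:minimum}
follow in Section~\ref{sec:delta1} and use nothing after it.
Sections~\ref{sec:tight} and~\ref{sec:delta2} prove
Theorem~\ref{main:symmetry}, and Section~\ref{sec:connected} proves
Theorem~\ref{main:connected}.

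\section{Noncrossing Partitions}\label{sec:nc}

A \emph{configuration} is a finite set of points in the plane with no three
collinear. Property~$\Delta_k$ passes to subsets. We say that a block
\emph{meets} a line, a polygon or another block when its convex hull does.
The common refinement of two noncrossing partitions is noncrossing, and so
is the partition with one block. Thus $\NC(P)$ has meets and a maximum,
which makes it a lattice.

Let $\rho(\pi)$ be the number of points of $\pi$ minus the number of its
blocks, and put
\[
F_P=\sum_{\pi\in\NC(P)}t^{\rho(\pi)}.
\]
A polynomial $g$ is \emph{$d$-symmetric} if $t^dg(1/t)=g(t)$. The parameter
$d$ adds under multiplication; $1+t$ is $1$-symmetric and $t$ is
$2$-symmetric. When $\rho$ grades $\NC(P)$, rank symmetry means that $F_P$
is $(|P|-1)$-symmetric.

A line \emph{splits} a partition if it meets no block and has blocks on
both sides. Call a configuration \emph{splittable} if each of its
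noncrossing partitions with at least two blocks is split by some line.

\begin{lem}\label{lem:graded}
If every subset of $P$ is splittable, then $\NC(P)$ is graded by $\rho$.
\end{lem}

\begin{proof}
Let $\pi'$ cover $\pi$. Some block $U$ of $\pi'$ is a union of two or more
blocks of $\pi$. Cutting $U$ along a line which splits those blocks turns
$\pi'$ into a noncrossing partition $\pi''$ with $\pi\le\pi''<\pi'$ and
$\rho(\pi'')=\rho(\pi')-1$. Hence $\pi=\pi''$.
\end{proof}

\begin{defn}\label{def:exposed}
Let $O\neq\emptyset$ and $S$ be subsets of a configuration with disjoint
convex hulls. A block $B$ of $\sigma\in\NC(S)$ is \emph{exposed to $O$} if
$\conv(B\cup O)$ meets no other block of $\sigma$. Let $\nu_O(\sigma)$ be
the number of such blocks, and put
\[
W(O,S)=\sum_{\sigma\in\NC(S)}t^{\rho(\sigma)}\bigl(1+t\,\nu_O(\sigma)\bigr),
\qquad W(O,\emptyset)=1.
\]
\end{defn}

A noncrossing partition of $S\cup O$ which keeps $O$ together arises from a
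unique $\sigma\in\NC(S)$, either by adding $O$ as a new block or by merging
it with an exposed block. These partitions therefore contribute
$t^{|O|-1}W(O,S)$ to $F_{S\cup O}$. For a single point $v\notin\conv(S)$
this says
\begin{equation}\label{eq:add}
F_{S\cup\{v\}}=W(v,S).
\end{equation}

\section{Visibility}\label{sec:visibility}

Let $P$ be any configuration of $n\ge2$ points, fix a vertex $v$ of
$\conv(P)$, and put $Q=P-\{v\}$. Until Section~\ref{sec:connected}, all
rays start at $v$. List $Q$ as $q_1,\dots,q_{n-1}$ from \emph{left} to
\emph{right} as seen from $v$, and let $Q_i=\{q_1,\dots,q_i\}$.

\begin{defn}
Let $\sigma\in\NC(Q)$. The \emph{ends} of a block are its leftmost and
rightmost points. An end $x$ is \emph{visible} if the segment $vx$ meets no
other block.
\begin{itemize}
\item A \emph{gap} is an index $i\in\{1,\dots,n-2\}$ such that every block
lies in $Q_i$ or in $Q-Q_i$.
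\item A \emph{window} is a pair $(x,y)$, where $x$ is a visible right end
and $y$ is a visible left end further to the right, such that all rays
strictly between $x$ and $y$ meet the same block first. This block is the
\emph{back} of the window.
\end{itemize}
We write $\gap(\sigma)$ and $\win(\sigma)$ for the numbers of gaps and
windows.
\end{defn}

\begin{lem}\label{lem:sweep}
Every $\sigma\in\NC(Q)$ satisfies
\[
\nu_v(\sigma)=1+\gap(\sigma)+\win(\sigma).
\]
If $(x,y)$ is a window whose back has ends $e$ and $f$, then $x$ and $y$ do
not belong to the back, and both lie inside the triangle $vef$.
\end{lem}

\begin{proof}
Turn a ray from left to right and watch the first block it meets, if any.
Two disjoint convex sets keep their order along the ray for as long as it
meets both, so the first block changes only at visible ends. Record the
letter $\mathsf L$ at each visible left end and $\mathsf R$ at each visible
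right end, with $\mathsf{LR}$ at a visible singleton. The resulting word
starts with $\mathsf L$ at $q_1$ and finishes with $\mathsf R$ at
$q_{n-1}$. So among pairs of consecutive letters, $\mathsf{LR}$ occurs
exactly once more than $\mathsf{RL}$.

A non-singleton block is first just after its left end if that end is
visible, and just before its right end if that end is visible. Hence the
pairs $\mathsf{LR}$ correspond to the blocks which are first on every ray
that meets them. These are the blocks exposed to $v$. Between the two
letters of a pair $\mathsf{RL}$, either the rays meet no block or they all
have the same first block. So these pairs correspond to the gaps and the
windows, and the formula follows.

The back of a window $(x,y)$ reaches to the right of $x$ and to the left of
$y$, so it contains neither point. Its hull is closed, so it meets the rays
through $x$ and $y$, and these rays therefore cross the segment $ef$. As
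$x$ and $y$ are visible, they come before the crossings.
\end{proof}

\begin{example}
Let $P$ be a triangle $vef$ with two points $x,y$ inside. The partition
$\{\{e,f\},\{x\},\{y\}\}$ has the word $\mathsf{LLRLRR}$. It has two
exposed blocks, no gap and one window.
\end{example}

\begin{prop}\label{prop:recurrence}
With $H=\sum_{\sigma\in\NC(Q)}\win(\sigma)\,t^{\rho(\sigma)}$, we have
\begin{equation}\label{eq:rec}
F_P=(1+t)F_Q+t\sum_{i=1}^{n-2}F_{Q_i}F_{Q-Q_i}+tH.
\end{equation}
\end{prop}

\begin{proof}
Substitute Lemma~\ref{lem:sweep} into \eqref{eq:add}. A line through $v$
separates $Q_i$ from $Q-Q_i$, so a partition with a gap at $i$ is an
arbitrary pair of noncrossing partitions of these two sets.
\end{proof}

Windows are also the only obstacle to proving gradedness by induction.

\begin{lem}\label{lem:split}
Suppose that $Q$ is splittable. Let $\pi\in\NC(P)$ have at least two
blocks, and let $\sigma$ be its restriction to $Q$. Then a line splits
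$\pi$, or $\sigma$ has a window.
\end{lem}

\begin{proof}
If $\{v\}$ is a block of $\pi$, a line cuts it off. Otherwise $v$ is joined
to an exposed block $A$ of $\sigma$, and $\sigma$ is split by a line $\ell$,
which we may take to miss $v$. If $A$ and $v$ are on the same side, then
$\ell$ splits $\pi$. If not, apply Lemma~\ref{lem:sweep} to the blocks on
the side of $v$. One of them is exposed to $v$, and the blocks across
$\ell$ do not affect this. Thus $\nu_v(\sigma)\ge2$, so $\sigma$ has a
window or a gap. A gap gives a line through $v$ which splits $\sigma$, and
a small translation of this line puts $v$ on the side of $A$.
\end{proof}

\section{Property $\Delta_1$ and Narayana Numbers}\label{sec:delta1}

\begin{thm}[Theorem~\ref{main:narayana}]\label{thm:narayana}
If a configuration $P$ of $n$ points has Property~$\Delta_1$, then $\NC(P)$
is a graded, rank-symmetric lattice in which exactly $N_{n,k}$ elements
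have $k$ blocks. Hence $|\NC(P)|=C_n$.
\end{thm}

\begin{proof}
No triangle has two points inside, so by Lemma~\ref{lem:sweep} there are no
windows. By Lemma~\ref{lem:split} and induction every subset of $P$ is
splittable, so the lattice is graded by $\rho$. Since $H=0$, induction in
\eqref{eq:rec}, starting from $F_P=1$ for a single point, shows that $F_P$
depends only on $n$. It is therefore the same as for a convex $n$-gon,
where the count is that of Kreweras. Rank symmetry is the identity
$N_{n,k}=N_{n,n+1-k}$.
\end{proof}

In terms of ranks, $N_{n,k}$ is the size of the $k$th rank from the bottom,
the one with $\rho=k-1$.

\begin{cor}[Theorem~\ref{main:minimum}]\label{cor:minimum}
Every configuration $P$ of $n$ points has at least $N_{n,k}$ noncrossing
partitions with $k$ blocks, and $|\NC(P)|=C_n$ if and only if $P$ has
Property~$\Delta_1$.
\end{cor}

\begin{proof}
The coefficients of $H$ are nonnegative and vanish in convex position, so
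the inequality follows from \eqref{eq:rec} by induction.

Suppose that $|\NC(P)|=C_n$. For every vertex $v$ of $\conv(P)$, equation
\eqref{eq:rec} then forces $H=0$ and $|\NC(P-\{v\})|=C_{n-1}$, so by
induction $P-\{v\}$ has Property~$\Delta_1$. A triangle with two or more
points inside would thus have every vertex of $\conv(P)$ as a corner, so it
would be $\conv(P)$ itself, say $vef$. But then the partition of $Q$ whose
only non-singleton block is $\{e,f\}$ has a window, contrary to $H=0$.
\end{proof}

\section{Tight Sets}\label{sec:tight}

Let $\iota(B)$ be the number of points of $B$ which are not vertices of
$\conv(B)$. Property~$\Delta_k$ is equivalent to $|B|\ge2\iota(B)+3-k$ for
all subsets $B$ with at least three points. In this section and the next,
$P$ has Property~$\Delta_2$; that is,
\begin{equation}\label{eq:delta2}
|B|\ge2\iota(B)+1\qquad\text{for all nonempty }B\subseteq P.
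\end{equation}
The five points $v,e,f,x,y$ of a window give equality here, and equality
restricts the position of every other point.

\begin{defn}
A set $K\subseteq P$ is \emph{tight} if $|K|=2\iota(K)+1>1$, which forces
$|K|\ge5$. Its \emph{vertices} and \emph{sides} are those of $\conv(K)$. A
point is \emph{beyond} a side $s$ if it lies strictly on the opposite side
of the line of $s$ from the interior of $\conv(K)$.
\end{defn}

\begin{lem}\label{lem:tight}
Let $K$ be tight.
\begin{enumerate}
\item Each point of $P-K$ is beyond exactly one side of $K$. If all points
of $B\subseteq P$ are beyond $s$, then every segment from $\conv(B)$ to
$\conv(K)$ meets $s$.
\item Let $e,f\in P$ be such that the segment $ef$ misses $\conv(K)$, put
$K'=K\cup\{e,f\}$, and suppose that a vertex $c$ of $K$ is interior to
$\conv(K')$. Then $K'$ is tight, its vertices are $e$, $f$ and the vertices
of $K$ other than $c$, and $ef$ is one of its sides.
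\end{enumerate}
\end{lem}

\begin{proof}
(1) A point $x\in P-K$ which is beyond no side is interior to $\conv(K)$.
If $x$ is beyond two sides, then it is beyond two adjacent sides, whose
common vertex is interior to $\conv(K\cup\{x\})$. In both cases
$K\cup\{x\}$ violates \eqref{eq:delta2}. It follows that $\conv(B)$ lies
beyond $s$ and on the inner side of every other side of $K$, which gives
the second claim.

(2) We have $\iota(K')\ge\iota(K)+1$, and \eqref{eq:delta2} forces
equality. So $K'$ is tight and has the stated vertices. If $ef$ were a
diagonal, it would cross a segment between two vertices of $K$.
\end{proof}

\begin{prop}\label{prop:graded}
If $P$ has Property~$\Delta_2$, then $\NC(P)$ is graded by $\rho$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:graded} it suffices to show, by induction on $|P|$, that
$P$ is splittable. Let $\pi\in\NC(P)$ have at least two blocks. Call a
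tight set \emph{backed} if it has a side $cd$ such that $c$ and $d$ share a
block of $\pi$ whose other points are all beyond $cd$.

By Lemma~\ref{lem:split}, we may assume that the restriction of $\pi$ to
$Q$ has a window. Its back is not exposed to $v$, so it is a block of
$\pi$. The five points of the window form a tight set, and by
Lemma~\ref{lem:tight}(1) no point of the back lies inside their triangle.
So this set is backed.

Now let $K$ be a largest backed set, with side $cd$. Suppose that the line
$cd$ meets a second block, say past $d$. The first block it meets there is
entered through a side $ef$ of that block's hull, with $e$ beyond $cd$. The
segment $ef$ does not meet the segment $cd$, so it misses $\conv(K)$ by
Lemma~\ref{lem:tight}(1). Since $d$ is inside the triangle $cef$,
Lemma~\ref{lem:tight}(2) shows that $K\cup\{e,f\}$ is tight, and it is
backed along $ef$. This contradicts the choice of $K$. Hence the line $cd$
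meets only one block, and translating it slightly toward $K$ splits $\pi$.
\end{proof}

\section{Property $\Delta_2$ and Symmetry}\label{sec:delta2}

To prove Theorem~\ref{main:symmetry} by induction, we must show that the
error term $H$ is symmetric. Throughout this section $P$ has $n\ge2$ points,
$v$ is a vertex of $\conv(P)$, and we assume that $F_T$ is
$(|T|-1)$-symmetric for every nonempty configuration $T$ with
Property~$\Delta_2$ and fewer than $n$ points.

The three blocks at a window can leave its triangle only through three
different sides. We first study what can be attached through one side.

\begin{defn}
Let $s$ be a side of a tight set $K$. A nonempty set $O\subseteq K$ is an
\emph{anchor} for $s$ if $W(O,S)$ is $|S|$-symmetric for every set
$S\subseteq P$ of points beyond $s$.
\end{defn}

\begin{lem}\label{lem:anchors}
Let $ef$ be a side of a tight set $K$. Each single point of $K$ is an
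anchor for $ef$, and so is $\{e,f\}$.
\end{lem}

\begin{proof}
For a single point, use \eqref{eq:add} and the inductive assumption. For
$\{e,f\}$, let $S$ be a nonempty set of points beyond $ef$. Choose a point
$z_0$ of the segment $ef$ on no other line spanned by $P$. Choose $z_+$ and
$z_-$ very close to $z_0$ on opposite sides of $ef$, with $z_+$ on the side
of $S$, and put $T_\pm=S\cup\{e,f,z_\pm\}$.

We check that $T_\pm$ satisfies \eqref{eq:delta2}. Only subsets $B$
containing $z_\pm$ are in question. Put $X=B\cap S$ and
$j=\iota(X\cup\{e,f\})$. Then $\iota(K\cup X)\ge\iota(K)+j$, so $|X|\ge2j$
by \eqref{eq:delta2} and the tightness of $K$. A point of $X$ interior to
$\conv(B)$ stays interior when $z_\pm$ is moved to $z_0$, so there are at
most $j$ such points. The points $e$ and $f$ are never interior, and
$z_\pm$ can be interior only if $e,f\in B$. Thus either $\iota(B)\le j$ and
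$|B|\ge2j+1$, or $\iota(B)\le j+1$ and $|B|\ge2j+3$.

Two blocks meet exactly when a point of one is in a triangle of the other,
or a segment of one crosses a segment of the other. Identify $z_+$ and
$z_-$ as one point $z$. The only such incidences which differ between $T_+$
and $T_-$ are that, for each $x\in S$, the point $z_+$ lies in the triangle
$efx$, while $z_-x$ crosses $ef$. So $T_+$ and $T_-$ have the same
noncrossing partitions, apart from those in which $e$ and $f$ share a block
without $z$. In $T_+$ these consist of the block $\{e,f\}$ and any element
of $\NC(S\cup\{z_+\})$. In $T_-$ they consist of the block $\{z_-\}$ and
any element of $\NC(S\cup\{e,f\})$ which keeps $e$ and $f$ together. Hence
\[
F_{T_+}-t\,F_{S\cup\{z_+\}}=F_{T_-}-t\,W(\{e,f\},S).
\]
Since $|T_\pm|=|S|+3\le n-2$, the first three terms are
$(|S|+2)$-symmetric. So is the fourth, as required.
\end{proof}

Next we attach blocks through all the sides at once.

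\begin{defn}
A \emph{frame} is a tight set $K$ containing $v$, with a chosen anchor
$O_s$ for each side $s$. For $R\subseteq P-K$, let $\NC_K(R)$ be the set of
$\tau\in\NC(R)$ with no block meeting $\conv(K)$. Let $\nu_s(\tau)$ be the
number of blocks of $\tau$ which lie entirely beyond $s$ and are exposed to
$O_s$, and put
\[
Y(K,R)=\sum_{\tau\in\NC_K(R)}t^{\rho(\tau)}\prod_s\bigl(1+t\,\nu_s(\tau)\bigr).
\]
\end{defn}

\begin{rem}\label{rem:frames}
Lemma~\ref{lem:tight}(1) has two consequences for a frame $K$. First, the
rays through the vertices of $K$ other than $v$ cut $P-K$ into groups, one
for each side, and each group is the set of points beyond that side. The
two outermost groups belong to the sides at $v$. Second, if a block
$D\subseteq P-K$ meets $\conv(K)$, then some segment between two points of
$D$ crosses two sides of $K$. Indeed, $\conv(D)$ does not contain $v$, so
its boundary meets $\conv(K)$, while its vertices lie outside $\conv(K)$.
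\end{rem}

\begin{lem}\label{lem:frames}
For every frame $K$ and every $R\subseteq P-K$, the polynomial $Y(K,R)$ is
$|R|$-symmetric.
\end{lem}

\begin{proof}
We induct on $|R|$. If all of $R$ is beyond one side $s$, then
$Y(K,R)=W(O_s,R)$, which is $|R|$-symmetric because $O_s$ is an anchor.
Otherwise, the ray through some vertex $c\ne v$ of $K$ divides $R$ into
nonempty sets $R_1$ on the left and $R_2$ on the right. It suffices to
prove that, for suitable anchors,
\begin{equation}\label{eq:cut}
Y(K,R)=Y(K,R_1)\,Y(K,R_2)+t\sum_{e,f}Y\bigl(K\cup\{e,f\},\,R-\{e,f\}\bigr),
\end{equation}
where the sum is over $e\in R_1$ and $f\in R_2$ such that the segment $ef$
misses $\conv(K)$. We sort the partitions $\tau\in\NC_K(R)$ by what the ray
$vc$ meets first.

Those in which it meets no block are the pairs in
$\NC_K(R_1)\times\NC_K(R_2)$. For a block $B$ beyond $s$,
Lemma~\ref{lem:tight}(1) gives
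$\conv(B\cup O_s)\subseteq\conv(K)\cup\conv(B\cup s)$, so blocks across the
ray do not affect whether $B$ is exposed to $O_s$. These partitions
therefore contribute the product in \eqref{eq:cut}.

In any other partition, the ray enters its first block $C$ through a side
$ef$ of $\conv(C)$, with $(e,f)$ as in the sum. Fix such a pair. Then $c$
is inside the triangle $vef$, so $K'=K\cup\{e,f\}$ is tight by
Lemma~\ref{lem:tight}(2). Vertices other than $v$ occur along the boundary
in left-to-right order, so the boundary path $c^-,c,c^+$ of $K$ becomes
$c^-,e,f,c^+$. Match each side $s$ of $K$ with a side $s'$ of $K'$ by
sending $c^-c$ to $c^-e$, sending $cc^+$ to $fc^+$, and fixing the rest.
Points of $P$ beyond $s'$ are beyond $s$ by Remark~\ref{rem:frames}, so
$O_s$ is an anchor for $s'$. Giving $ef$ the anchor $\{e,f\}$, as
Lemma~\ref{lem:anchors} allows, makes $K'$ a frame.

Delete $e$ and $f$ from $\tau$ to obtain $\tau'$. The set $C-\{e,f\}$ is
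either empty or a block beyond $ef$ which is exposed to $\{e,f\}$. No other
block meets $\conv(K')$: it cannot cross $ef$ or a side of $K$, so by
Remark~\ref{rem:frames} it would cross both $c^-e$ and $fc^+$, and would
meet the ray $vc$ before $C$. Thus $\tau'\in\NC_{K'}(R-\{e,f\})$.
Conversely, take any such $\tau'$, and add $\{e,f\}$ as a new block or
merge it with a block counted by $\nu_{ef}(\tau')$. This gives an element
of $\NC_K(R)$ in which the ray first meets $ef$. The partitions $\tau$
arising from $\tau'$ therefore satisfy
\[
\sum_\tau t^{\rho(\tau)}=t\cdot t^{\rho(\tau')}\bigl(1+t\,\nu_{ef}(\tau')\bigr).
\]

It remains to see that $\nu_s(\tau)=\nu_{s'}(\tau')$. A block counted by
$\nu_s(\tau)$ is not $C$, which has points on both sides of the ray. Nor
does it have a point beyond $ef$, since a segment from that point to $O_s$
would cross $ef$. So it lies beyond $s'$. For any block $B$ beyond $s'$,
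the set $\conv(B\cup O_s)$ is strictly on the inner side of the line $ef$
and so misses $C$. Hence $B$ is exposed to $O_s$ in $\tau$ if and only if
it is in $\tau'$. This proves \eqref{eq:cut}.
\end{proof}

A tight set of five points containing $v$ is a triangle $vef$ with two
points $x,y$ inside, named so that $e,x,y,f$ run from left to right. By
Lemma~\ref{lem:anchors}, it becomes a frame when the sides $ve$, $ef$, $fv$
are given the anchors $\{x\}$, $\{e,f\}$, $\{y\}$ respectively.

\begin{lem}\label{lem:windows}
We have $H=t\sum_KY(K,P-K)$, where $K$ runs over these five-point frames.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sweep}, each window determines one such $K$. Fix $K$, and
let $\sigma\in\NC(Q)$ have the window $(x,y)$ with a back whose ends are
$e$ and $f$. The other points of the back are beyond $ef$. The other points
in the block of $x$ are left of $x$, and cannot be beyond $ef$ by
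Lemma~\ref{lem:tight}(1), so they are beyond $ve$. Likewise the other
points in the block of $y$ are beyond $fv$. Any further block which met the
triangle would cross $ve$ and $fv$ by Remark~\ref{rem:frames}, and so would
pass in front of the back. Thus $\sigma$ is obtained from some
$\tau\in\NC_K(P-K)$ by making each anchor $O_s$ a new block or merging it
with a block counted by $\nu_s(\tau)$.

Conversely, make any such choices. The three blocks containing the anchors
miss all the others. They also miss one another: those of $x$ and $y$ are
separated by a line through $v$ and lie strictly on the inner side of the
line $ef$, while the third lies weakly on the outer side. The closed part
of the triangle between the rays $vx$ and $vy$ meets the blocks only at
$x$, at $y$ and along $ef$. So $(x,y)$ is a window whose back has ends $e$
and $f$.

If $b$ of the anchors are merged, then $\sigma$ has four more points and
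$3-b$ more blocks than $\tau$, so $\rho(\sigma)=\rho(\tau)+1+b$. Hence $K$
contributes $t\,Y(K,P-K)$.
\end{proof}

\begin{thm}[Theorem~\ref{main:symmetry}]\label{thm:symmetry}
If a configuration $P$ has Property~$\Delta_2$, then $\NC(P)$ is a graded,
rank-symmetric lattice.
\end{thm}

\begin{proof}
The lattice is graded by Proposition~\ref{prop:graded}. We show by
induction that $F_P$ is $(n-1)$-symmetric, the case $n=1$ being trivial.
Proposition~\ref{prop:recurrence} and Lemma~\ref{lem:windows} give
\[
F_P=(1+t)F_Q+t\sum_{i=1}^{n-2}F_{Q_i}F_{Q-Q_i}+t^2\sum_KY(K,P-K).
\]
By the inductive assumption and Lemma~\ref{lem:frames}, the three kinds of
term are symmetric with parameters $1+(n-2)$, $2+(i-1)+(n-2-i)$ and
$4+(n-5)$. Each of these is $n-1$.
\end{proof}

\begin{example}
For a triangle with two points inside, every proper subset has
Property~$\Delta_1$ and the last term is $t^2$. So
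$F_P=1+10t+21t^2+10t^3+t^4$, in agreement with the $43$ partitions reported
in \cite{cdhm}.
\end{example}

\section{Connectivity}\label{sec:connected}

Call the vertices of $\conv(P)$ \emph{extremal}, and let $I$ be the set of
remaining points. A convex $m$-gon with vertices in $P$ is \emph{overfull}
if more than $m-3+k$ points of $P$ are interior to it. We will move one
well-chosen point of $I$ straight out of $\conv(P)$.

\begin{lem}\label{lem:extremal}
If a configuration has an overfull polygon, then it has one whose vertices
are all extremal.
\end{lem}

\begin{proof}
Let $c\in I$ be a vertex of an overfull polygon $A$. A ray from an interior
point of $A$ through $c$ leaves $\conv(P)$ through some side $ab$. The
polygon $\conv(A\cup\{a,b\})$ gains $c$ as an interior point and has at
most one more vertex than $A$. So it is overfull and has fewer vertices in
$I$. Repeat.
\end{proof}

\begin{lem}\label{lem:exit}
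If $P$ has Property~$\Delta_2$ and $I\ne\emptyset$, then there are $z\in I$
and a side $ab$ of $\conv(P)$ such that $z$ is inside the triangle $aby$
for every $y\in I-\{z\}$.
\end{lem}

\begin{proof}
We may assume that $|I|>1$. If each $z\in I$ were in the convex hull of
$I-\{z\}$ and a single extremal point $p_z$, then $I\cup\{p_z:z\in I\}$
would violate \eqref{eq:delta2}. Choose $z$ with no such $p_z$. The rays
from $z$ which point directly away from a point of $\conv(I-\{z\})$ form a
connected family, and none contains an extremal point. So they all leave
$\conv(P)$ through the same side $ab$.
\end{proof}

\begin{thm}[Theorem~\ref{main:connected}]\label{thm:connected}
For $k=1$ and $k=2$, the space of unordered $n$-point sets with the weak
Property~$\Delta_k$ is connected.
\end{thm}

\begin{proof}
Convex $n$-gons can be deformed into one another, so it suffices to join
each $P$ in the space to one of them.

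Suppose first that some $z\in P$ lies between $a,b\in P$, and push $z$
slightly off the line $ab$. This can create an overfull polygon only by
putting $z$ inside a polygon with side $ab$. If that happens for both
directions, then there are an $m_1$-gon and an $m_2$-gon on opposite sides
of $ab$ which already enclose $m_1-3+k$ and $m_2-3+k$ points. The hull of
their union has at most $m_1+m_2-2$ vertices and encloses these points and
$z$, so it is overfull, a contradiction. We may therefore assume that $P$
is in general position.

If $I\neq\emptyset$, take $z$ and $ab$ from Lemma~\ref{lem:exit}, and move
$z$ in a straight line to a generic point of $ab$ and slightly past it. At
most one triple is collinear at any time. Let $z'$ be a position before
$ab$ with no collinear triple, and let $A$ be a polygon with extremal
vertices which encloses $z'$ and some $y\in I-\{z\}$. Then $A$ also
encloses the original point $z$. Otherwise the line of a side of $A$
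separates $z$ from $y$ and $z'$, and hence from the point where the path
meets $ab$. A line through two extremal points cannot separate $a$ from
$b$, so $z$ would be outside the triangle $aby$.

A polygon enclosing at most one point is never overfull, so
Lemma~\ref{lem:extremal} shows that Property~$\Delta_k$ holds at $z'$. It
still holds just past $ab$, since crossing $ab$ puts no point into a new
triangle and so increases no $\iota(B)$. At the finitely many times with a
collinear triple the weak property holds, because an overfull polygon stays
overfull under small perturbations. We have reduced $|I|$ by one, and
repeating the motion brings $P$ to convex position.
\end{proof}

\end{document}
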